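# Exact Laws for a Simple Model of Stock Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integer-price market model of Sánchez is treated analytically. Folding the price axis at the thresholds shows that every price stays within a fixed distance of a martingale with constant variance rate. From this it is proved that the variance of the index returns relaxes as $t^{-1/2}$, uniformly in the number of stocks. In a large market observed for a time $T$, the excess kurtosis is asymptotically proportional to $(\log T)/T$. The autocorrelation of every power of the absolute returns, at lag $h$, is proportional to $\log(T/h)/T$. The Hurst exponents are exactly $1/2$ for returns and $1$ for prices. Rare restarts make the logarithmic volatility memory stationary.

---

Many computational markets combine noise traders, who imitate others, with fundamentalists, who oppose large price moves [1,2]. Sánchez [3] proposed a version with many stocks and integer prices. His simulations showed fat tails, correlated absolute returns with excess kurtosis $2.69$, and Hurst exponents $H_r=0.569$ for returns and $H_x=0.885$ for prices. A follow-up [4] reported multiscaling of the volatility correlations. No analytical result on the model appears to be known. The difficulty is that the rule applied at a site depends on the whole past of its neighbors.

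Rigorous long memory in agent models has typically been obtained by placing a power law in the microscopic rules [5,6]. It is also known that non-stationarity can imitate long memory [7,8]. Three works are closer to what follows. In [9], logarithmic volatility correlations are linked to a $t^{-1/2}$ relaxation after shocks. In [10], an ageing volatility gives correlations of the form $\log(T/h)$. In [11], volatility relaxes as a power law after Poisson shocks. In all three the memory is an input. Here both the $t^{-1/2}$ law and the logarithm are derived from the nearest-neighbor rules of [3], and the numerical estimates of [3] are replaced by proved asymptotic laws.

The model has $N\ge5$ stocks on a ring. Stock $i$ has a price $x_i\in\mathbb Z$ and a direction, or spin, $v_i=\pm1$. Each pair $(i,k)$ with $k=i\pm1$ carries an independent Poisson clock of rate $1/2$. When it rings, site $i$ is updated:

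$$
x_i\to x_i+v_k,\qquad
v_i\to\begin{cases}v_k&\text{if }|x_i|\le X,\\-v_i&\text{if }|x_i|>X.\end{cases}\tag{1}
$$

The right sides use the values before the update. The sequence of configurations is that of the random sequential algorithm of [3], with $N$ updates per unit time on average. The case $|x_i|=X_{th}$ is left open in [3]; assigning it to one rule or the other gives $X=X_{th}$ or $X=X_{th}-1$. The set $[-X,X]$ is called the *band*, and it has $n=2X+1$ points. The index and its returns are

$$
x_M(t)=\frac1N\sum_ix_i(t),\qquad r(t)=\frac1N\sum_iR_i(t),\qquad R_i(t)=x_i(t)-x_i(t-1).\tag{2}
$$

Throughout, $X$ is fixed and $\mathcal F_t$ is the history up to time $t$. A quantity is *negligible* if it is $O(t^{-p})$ for every $p$. The notation $A\lesssim B$, or $A=\tilde O(B)$, means $|A|\le C_\varepsilon t^\varepsilon B$ for every $\varepsilon>0$. Constants do not depend on $N$ or on the initial state. In the *free process*, every update reverses the spin. Its spins evolve independently, with time correlation $e^{-2s}$.

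Consider first the price paths. Define the *folded price* $y$ as the odd function with $y(z)=z$ in the band and, for $z>X$,

$$
y(z)=X+1\ \text{ if } z-X\text{ is odd},\qquad y(z)=X\ \text{ if } z-X\text{ is even}.
$$

A state is *admissible* if $v_i=\operatorname{sign}(x_i)(-1)^{|x_i|-X-1}$ at every site outside the band. This holds whenever all prices are in the band, as at the start of the simulations in [3]. All initial states below are admissible.

**Theorem 1.** *Admissibility is preserved. With $\chi_i=y(x_i)-v_i$, the process*

$$
M_i=x_i-\tfrac12(\chi_{i-1}+\chi_{i+1})\tag{3}
$$

*is a martingale with variance rate exactly $3/2$, and $|x_i-M_i|\le X+1$.*

*Proof.* The key fact is that every update of $i$ gives

$$
v_i^{\rm new}=y(x_i^{\rm new})-y(x_i^{\rm old}).\tag{4}
$$

If $x_i$ is in the band, the new price lies in $[-X-1,X+1]$, where $y$ is the identity. Both sides of (4) then equal $v_k$, and a price that leaves the band does so with the admissible spin. If $x_i>X$, admissibility says that $v_i=+1$ when $y(x_i)=X+1$ and $v_i=-1$ when $y(x_i)=X$. A step in either direction exchanges these two values of $y$. So $y(x_i)$ changes by $-v_i$, which is the new spin, and admissibility is kept. The case $x_i<-X$ is symmetric.

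Admissibility gives $|\chi_i|\le X+1$. By (4), an update of $i$ adds the old spin $v_i$ to $\chi_i$. Hence $M_i$ jumps by $v_k$ when the clock $(i,k)$ rings, and by $-v_j/2$ when a neighbor $j$ is updated. The two drifts cancel, and the variance rate is $1+\frac14+\frac14$. ∎

Adding a corrector to obtain a martingale is a classical idea [12]. Here the corrector is explicit, local and bounded. In particular, the root mean square of $x_i(t)-x_i(0)$ is within $2X+2$ of $\sqrt{3t/2}$, so the threshold does not confine the prices.

The jumps above give the covariance rates of the martingales:

$$
\Sigma_{ii}=\tfrac32,\qquad|\Sigma_{i,i\pm1}|\le1,\qquad\Sigma_{i,i\pm2}=\tfrac14,\tag{5}
$$

with all others zero. The same jumps define a martingale if the dynamics is switched to the free process at some time. It stays within $X+2$ of $x_i$, because the jumps $-v_j/2$ then alternate in sign.

Bernstein's inequality [13] states that a martingale with jumps at most $1$ and predictable variance at most $V$ moves by more than $a$ with probability at most $2e^{-a^2/(2V+2a)}$. Consequently, in either process and up to a negligible probability,

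$$
\text{a price moves by at most }\sqrt\Delta\,\log t\text{ during a period of length }\Delta\ge\log^2t.\tag{6}
$$

The statistics of the returns are governed by visits to the band. The first lemma shows that simultaneous visits are rare. Its proof uses a self-similar supersolution, as in [14].

**Lemma 1.** *For any set $J$ of $m$ sites and any $K\ge1$,*

$$
P\big(|x_j(t)|\le K\text{ for all }j\in J\big)\lesssim(K^2/t)^{\alpha_m},
$$

*where $\alpha_1=1/2$, $\alpha_2=3/5$, and $\alpha_m=3m/16$ for $m\ge3$.*

*Proof.* It suffices to treat large $t$ and $\log t\le K\le\sqrt t$. By (5), the covariance rate $\Sigma$ of $\mathbf M=(M_j)_{j\in J}$ has trace $3m/2$. Its eigenvalues are at most $b$, where $b=3/2$, $5/2$ and $4$ in the three cases. Thus $\alpha_m=3m/(4b)$.

Fix $b'>b$ and $0<\alpha<3m/(4b')$, and put $f(\tau,z)=\tau^{-\alpha}e^{-|z|^2/(2b'\tau)}$ for $z\in\mathbb R^m$. Differentiation gives

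$$
\partial_\tau f-\tfrac12\operatorname{tr}(\Sigma\nabla^2f)\ge\frac c\tau\Big(1+\frac{|z|^2}{\tau}\Big)f.
$$

The jumps of $\mathbf M$ have bounded size and rate. For $|z|\le\tau$, the third-order Taylor remainder of the generator is therefore at most $C\tau^{-3/2}(1+|z|/\sqrt\tau)^3f$. This is below the preceding margin when $\tau$ is large and $|z|\le c'\tau$, with $c'$ small. For $|z|>c'\tau$ the remainder is $O(e^{-c''\tau})$. Dynkin's formula applied to $f(K^2+t-s,\mathbf M(s))$ yields

$$
Ef(K^2,\mathbf M(t))\le t^{-\alpha}+Ce^{-c''K^2}.
$$

On the event in the lemma, $f(K^2,\mathbf M(t))\ge cK^{-2\alpha}$. Finally, $\alpha$ can be taken arbitrarily close to $\alpha_m$. ∎

A site outside the band ignores its neighbors when it updates its spin. This limits the range of correlations.

**Lemma 2.** *Suppose the initial data of different sites are independent. For every $\eta>0$, uniformly in $1\le s,s'\le t$, the sum of $|\operatorname{Cov}(R_i(s),R_j(s'))|$ over all $j$ at distance greater than $t^\eta$ from $i$ is negligible.*

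*Proof.* Construct a second copy of the process. It has the same initial data and clocks within distance $\rho$ of $i$, and independent ones elsewhere. Let $P_\rho$ be the probability that the copies disagree on $v_{i-1}$ or $v_{i+1}$ at some time up to $t$. Then $R_i(s)$ is within $CP_\rho^{1/4}$ in $L^2$ of its conditional mean given the shared data. Hence the covariance is $O(P_\rho^{1/4})$ when the distance from $i$ to $j$ exceeds $2\rho$.

At a shared site, the spins can first disagree only after a neighboring spin has disagreed. Moreover, this must happen at an update for which the site is in the band in at least one copy. Tracing first disagreements backwards gives a chain of such updates, ordered in time, at $i+\rho,\dots,i+1$ or at $i-\rho,\dots,i-1$. In particular,

$$
P_\rho\le2t^\rho/\rho!.\tag{7}
$$

This handles the sum over $\rho>10t$.

Now let $t^\eta/3\le\rho\le10t$ and $\beta=\eta/3$. As in (7), the chain makes at most $10t^{2\beta}$ updates before time $t^{2\beta}$, up to a negligible probability. Cover the remaining time by $O(t^\beta\log t)$ blocks of the form $[s,s(1+t^{-\beta})]$.

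If the chain makes $2m$ updates in one block, then $m$ out of $2m$ consecutive sites visit the band during that block in the same copy. By (6) and Lemma 1 at the end of the block, $m$ given sites do so with probability $\lesssim t^{-3\beta m/16}$. A union bound over blocks and sites gives $\tilde O(t^{1+\beta-3\beta m/16})$. This is smaller than any prescribed power of $t$ if $m$ is a large enough constant. Outside these events the chain has at most $10t^{2\beta}+O(mt^\beta\log t)<\rho$ updates, which is impossible. ∎

The next lemma is a local limit theorem. Write

$$
p_t(x)=(3\pi t)^{-1/2}e^{-x^2/(3t)},\qquad u=\log^2t.
$$

**Lemma 3.** *Fix the initial state and a site $l$. Let $\Lambda$ be a set of at most five other sites that includes $l\pm1$. For $|z|\le\log^3t$ and every choice $\mathbf s$ of spins on $\Lambda$,*

$$
P\big(x_l(t)=z,\ v_\Lambda(t)=\mathbf s\big)=2^{-|\Lambda|}p_t(x_l(0))+\tilde O(t^{-6/11}).
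$$

*Proof.* Put $\Delta=t^{6/11}$. Define a hybrid process that has the same clocks, follows (1) until time $t-\Delta$, and is free afterwards. In the hybrid, condition on $\mathcal F_{t-\Delta}$ and on the clocks of $\Lambda$. The later up and down steps of $x_l$ are then independent Poisson numbers with total mean $\Delta$. Their difference has a characteristic function of modulus

$$
e^{-\Delta(1-\cos\theta)}.\tag{8}
$$

Call a site *close* if its price at time $t-\Delta$ is at most $2\sqrt\Delta\log t$ in absolute value. The following statements hold by (6), up to negligible probabilities. If $l$ is not close, then $x_l(t)\ne z$ in both processes. If no site of $\Lambda$ is close, the two processes agree on $v_\Lambda$, and hence on $x_l$.

The remaining case has probability $\lesssim(\Delta/t)^{3/5}$ by Lemma 1. Given $\mathcal F_{t-\Delta}$, the probability of $x_l(t)=z$ is $\lesssim\Delta^{-1/2}$, by Lemma 1 for the true process and by (8) for the hybrid. Passing to the hybrid therefore costs

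$$
\tilde O\big((\Delta/t)^{3/5}\Delta^{-1/2}\big)=\tilde O(t^{-6/11}).
$$

For the hybrid martingale, $\psi(s)=Ee^{i\theta(M_l(s)-M_l(0))}$ satisfies $\psi'=-\frac34\theta^2\psi+O(|\theta|^3)$. Hence $\psi(s)=e^{-3\theta^2s/4}+O(|\theta|)$ for all $s$. Replacing $x_l(t)-x_l(0)$ by $M_l(t-u)-M_l(0)$ makes an error of mean size $O(u)$. Given $\mathcal F_{t-u}$, the vector $v_\Lambda(t)$ is uniform up to $O(e^{-2u})$. Thus

$$
E\big[e^{i\theta(x_l(t)-x_l(0))};\,v_\Lambda(t)=\mathbf s\big]=2^{-|\Lambda|}e^{-3\theta^2t/4}+O(|\theta|u+e^{-2u}).
$$

In the Fourier inversion, (8) makes the range $|\theta|>\Delta^{-1/2}\log t$ negligible. On the remaining range the error integrates to $\tilde O(1/\Delta)$. The main term is $2^{-|\Lambda|}p_t(z-x_l(0))$, and dropping $z$ costs $O(|z|/t)$. ∎

Call $F$ a *local observable at time $t$* if it depends only on two things during $[t-1,t]$: the spins of a set $\Lambda$ of at most four sites, and the clocks of at most two sites. It must also be bounded by $(1+\text{number of rings of those clocks})^2$. Examples are $R_i(t)$, $R_i(t)R_j(t)$ and $v_i(t)v_{i+1}(t)$.

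Let $\bar F$ be the mean of $F$ in the free process with independent uniform spins. Let $E_{l,z}$ refer to the process in which only site $l$ obeys (1), while all other spins are free. It starts at time $t-u$ from $x_l=z$ and independent uniform spins, with $v_l$ admissible if $|z|>X$. Put $L=X+2+\lceil4u\rceil$.

**Lemma 4.** *For every fixed initial state,*

$$
EF=\bar F+\sum_{l\in\Lambda}p_t(x_l(0))\sum_{|z|\le L}\big(E_{l,z}F-\bar F\big)+\tilde O(t^{-6/11}).\tag{9}
$$

*In particular, $EF-\bar F\lesssim t^{-1/2}$.*

*Proof.* Call a site *near* if its price at time $t-u$ lies in $[-L,L]$. More than $4u$ updates of a site in time $u$ have negligible probability. So a site that is not near can be treated as free.

Let $\Lambda^+$ consist of $\Lambda$ and its neighbors. Two sites of $\Lambda^+$ are near with probability $\lesssim t^{-3/5}$, and conditional means of $F$ are bounded. If no site of $\Lambda$ is near, $E[F\mid\mathcal F_{t-u}]-\bar F$ is negligible. If $l\in\Lambda$ is the only near site of $\Lambda^+$, then $F$ agrees with its value $F^l$ in the continuation where only $l$ obeys (1). Therefore

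$$
EF-\bar F=\sum_{l\in\Lambda}E\big[F^l-\bar F;\ l\text{ near}\big]+\tilde O(t^{-3/5}).
$$

By (4), the first update of $l$ erases the starting value of $v_l$. Up to a negligible error, the conditional mean of $F^l$ thus depends only on $x_l$ and on the spins in $(\Lambda\cup\{l\pm1\})\setminus\{l\}$. Lemma 3 at time $t-u$ gives their joint law. Summing over the $O(L)$ possible values gives (9). ∎

The central result is the following relaxation law for the volatility.

**Theorem 2.** *Let the initial data of different sites be independent, with all prices in the band. Uniformly in $N\ge5$,*

$$
N\operatorname{Var}r(t)=\sigma^2\Big(1+\frac{2\lambda}{\sqrt t}\Big)+\tilde O(t^{-6/11}),\qquad
\sigma^2=\frac{3+e^{-2}}2,\qquad\lambda=\frac{C_X}{2\sigma^2\sqrt{3\pi}}.\tag{10}
$$

*The constant $C_X$ depends only on $X$ and satisfies*

$$
|C_X-(2X+1)a|\le\tfrac13,\qquad a=\frac{19}{3e}-1-e^{-2}\approx1.195.\tag{11}
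$$

*In particular, $\lambda>0$ for every $X$.*

*Proof.* Put $U=\sum_iR_i(t)$. By Lemma 2, only pairs within distance $t^\eta$ matter in $\operatorname{Var}U$. Lemma 4 gives $ER_i\,ER_j\lesssim t^{-1}$. Apply (9) to $F=R_iR_j$, noting that $p_t(x_l(0))=(3\pi t)^{-1/2}+O(t^{-3/2})$.

The summand $E_{l,z}F-\bar F$ vanishes if $l\notin\{i\pm1,j\pm1\}$. It also vanishes if $i$ or $j$ is at distance at least $4$ from $l$ while the other is adjacent to $l$. Indeed, reversing the two starting spins read by the distant site changes the sign of $F$. Since $\eta$ is arbitrary, translation invariance gives

$$
\frac{\operatorname{Var}U}N=\frac{E_{\rm free}U^2}N+\frac1{\sqrt{3\pi t}}\sum_{|z|\le L}\big(E_{0,z}U^2-E_{\rm free}U^2\big)+\tilde O(t^{-6/11}).\tag{12}
$$

To evaluate the sum, write $U=A+B$. Here $B$ is the sum of the values of $v_0$ at the rings of the clocks $(\pm1,0)$ in $[t-1,t]$. These rings form a Poisson process of rate $1$. Neither $A$ nor the walk $x_0-z$ depends on $z$ or on the spin rule at site $0$.

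At any time, let $\xi$ be the last step of this walk and $\{j,j+1\}$ the last edge it crossed. With $g(j)=y(j+1)-y(j)$, equation (4) reads

$$
v_0=\xi\,g(z+j).
$$

If site $0$ always copied, one would have $v_0=\xi$. If it were free, one would have $v_0=\pm\xi(-1)^j$ with an independent uniform sign.

Up to a negligible probability, all edges involved satisfy $|j|\le L-X-2$. Telescoping then gives

$$
\sum_{|z|\le L}g(z+j)=y(L+j+1)+y(L-j)=n,
$$

since the two arguments have opposite parity.

Next, $g(z-1)g(z)$ equals $+1$ in the band and $-1$ outside it. Put $d=|j-j'|$. The number of intervals of $d$ consecutive integers that contain an odd number of band points is $d$ for even $d$, and $\max(n,d)$ for odd $d$. Hence

$$
\sum_{|z|\le L}\big[g(z+j)g(z+j')-(-1)^d\big]=n\big(1-(-1)^d\big)+D(d),
$$

where $D(d)=-2d$ for even $d$ and $D(d)=2(d-n)^+$ for odd $d$. Expanding $(A+B)^2$, the sum in (12) becomes, up to a negligible error,

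$$
n\big(E_{\rm copy}U^2-E_{\rm free}U^2\big)+E\sum_{s,s'}\xi(s)\xi(s')\,D\big(|j(s)-j(s')|\big).\tag{13}
$$

The times $s,s'$ run over the rings that define $B$. The finite Markov chain $(\xi,v_{-1},v_1)$ is irreducible, so (13) converges exponentially fast as $u\to\infty$. Its limit is $C_X$.

One has $|D(d)|\le2d(d-1)$. Also, $d$ is at most the number of updates of site $0$ between $s$ and $s'$, which is Poisson with mean $|s-s'|$. The second term of (13) is therefore bounded by $\int_0^1\!\int_0^12(s-s')^2\,ds\,ds'=1/3$.

It remains to compute the second moments in the stationary free and copying processes. Let $G_s$ be the conditional mean of $\sum_iv_i$ after time $s$, as a function of the present spins. Pairing the jumps in $U^2$ gives

$$
EU^2=N+2\int_0^1(1-s)\,\mathcal K(s)\,ds,\qquad
\mathcal K(s)=\tfrac12\sum_{(i,k)}E\big[v_k\,G_s(\text{spins after the ring }(i,k))\big].
$$

In the free process $\mathcal K(s)=Ne^{-2s}$, which gives $E_{\rm free}U^2=N\sigma^2$.

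In the copying process put $w=(v_1+v_{-1})/2$. The means evolve by $\dot w=-2w$ and $\dot v_0=w-v_0$, so

$$
G_s=e^{-s}v_0+(e^{-s}+e^{-2s})\,w+e^{-2s}\sum_{i\ne0,\pm1}v_i.
$$

Here $E[wv_{\pm1}]=1/2$. The stationarity condition $\frac12-3E[v_0v_{\pm1}]=0$ gives $E[v_0v_{\pm1}]=1/6$. Only three pairs of clocks change their contribution to $\mathcal K$ from the free value $e^{-2s}$:

| Clocks | Contribution of the pair |
|---|---|
| $(0,\pm1)$ | $e^{-s}+\frac12(e^{-s}+e^{-2s})$ |
| $(\pm1,0)$ | $e^{-s}$ |
| $(\pm2,\pm1)$ | $\frac16e^{-s}+\frac12(e^{-s}+e^{-2s})$ |

The excess of $\mathcal K$ is $\frac{19}6e^{-s}-2e^{-2s}$. Integration gives $E_{\rm copy}U^2-E_{\rm free}U^2=a$, which proves (11). ∎

The distribution and the autocorrelation of the returns can now be found. Take the initial condition of [3]: $N$ is even, the spins alternate, and the prices are independent with a common symmetric law in the band. A shift by one site combined with a global change of sign shows that $Er(t)=0$.

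For fixed $T$ and $N\to\infty$, the vector $(\sqrt N\,r(t))_{t\le T}$ converges, with all moments, to a centered Gaussian vector $(Z_t)$. To see this, replace $R_i(t)$ by its conditional mean given the data within distance $\rho$. These truncated variables are $2\rho$-dependent, so the central limit theorem for such sequences [15] applies. By (7), the successive truncation increments decay faster than exponentially in $\rho$ in every $L^p$. The centered sum of the $\rho$-th increments, divided by $\sqrt N$, has $L^p$ norm at most $C\sqrt\rho$ times that of one term. The truncation can thus be removed.

The statistics below are *pooled*: each moment is averaged over $1\le t\le T$ and over runs. Let $\kappa(T)$ and $\kappa_{\rm abs}(T)$ be the pooled excess kurtosis of $Z_t$ and of $|Z_t|$. For $q>0$, let $\mu$ be the pooled mean of $|Z_t|^q$, and put

$$
\operatorname{acf}_q(T,h)=\frac{\sum_{t=1}^{T-h}E(|Z_t|^q-\mu)(|Z_{t+h}|^q-\mu)}{\sum_{t=1}^TE(|Z_t|^q-\mu)^2}.
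$$

Write $g_q$ for the $q$-th absolute moment of a standard normal variable, and $B_q=q^2g_q^2/(g_{2q}-g_q^2)$. For example, $B_1=2/(\pi-2)$.

**Theorem 3.** *Fix $q>0$ and $0<\gamma<1$. As $T\to\infty$, uniformly for $T^\gamma\le h\le T/2$,*

$$
\operatorname{acf}_q(T,h)=B_q\lambda^2\,\frac{\log(T/h)+O(1)}T.\tag{14}
$$

*Moreover, with $\kappa_0=8(\pi-3)/(\pi-2)^2\approx0.869$,*

$$
\kappa(T)=12\lambda^2\,\frac{\log T+O(1)}T,\qquad
\kappa_{\rm abs}(T)=\kappa_0+\frac{2\pi(6-\kappa_0)}{\pi-2}\,\lambda^2\,\frac{\log T+O(1)}T.\tag{15}
$$

*Proof.* Let $\sigma_t^2=\operatorname{Var}Z_t$. By Theorem 2, with any $0<\delta<1/22$,

$$
E|Z_t|^q=g_q\sigma^q\big(1+q\lambda t^{-1/2}+O(t^{-1/2-\delta})\big).\tag{16}
$$

The denominator of $\operatorname{acf}_q$ is thus $T\sigma^{2q}(g_{2q}-g_q^2)(1+O(T^{-1/2}))$. Since $\sum_{t\le T-h}(t(t+h))^{-1/2}=\log(T/h)+O(1)$, the numerator is

$$
q^2g_q^2\sigma^{2q}\lambda^2\log(T/h)+O(1)+\sum_{t\le T-h}\operatorname{Cov}(|Z_t|^q,|Z_{t+h}|^q).\tag{17}
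$$

It remains to bound the last sum. Here $\lesssim$ and "negligible" refer to powers of $T$. Apply Lemma 4 to $R_j(t+h)$, starting from the state at time $t$. Both $\bar F$ and the sum over $z$ vanish by the symmetry $(x,v)\to(-x,-v)$. Hence

$$
E[R_j(t+h)\mid\mathcal F_t]\lesssim h^{-6/11}.
$$

By (6), this conditional mean is negligible unless a neighbor of $j$ is within $\sqrt h\log T$ of the band at time $t$. That event has probability $\lesssim\min(1,\sqrt{h/t})$. Also, $|R_i(t)|\le\log^2T$ outside a negligible event. Summing over $j$ with Lemma 2 gives

$$
\operatorname{Cov}(Z_t,Z_{t+h})\lesssim h^{-6/11}\min\big(1,\sqrt{h/t}\big).
$$

The function $|z|^q$ is even, so its Hermite expansion has no linear term. Each covariance in (17) is therefore $O(\operatorname{Cov}(Z_t,Z_{t+h})^2)$. The constant is uniform because $\sigma_t\to\sigma>0$, and any term with zero variance vanishes. The sum is $\lesssim h^{-1/11}$, which tends to zero. This proves (14).

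For (15), write $\sigma_t=\bar\sigma(1+\epsilon_t)$, where $\bar\sigma$ is the time average of $\sigma_t$. By (16), the average of $\epsilon_t^2$ is $S=\lambda^2(\log T+O(1))/T$. The averages of $|\epsilon_t|^3$ and $\epsilon_t^4$ are $O(1/T)$. For $p=1,\dots,4$ the pooled absolute moments are thus

$$
m_p=g_p\bar\sigma^p\big(1+\tfrac12p(p-1)S+O(1/T)\big).
$$

Inserting them into $m_4/m_2^2-3$ and into $(m_4-4m_3m_1+6m_2m_1^2-3m_1^4)/(m_2-m_1^2)^2-3$ gives (15). ∎

The excess kurtosis and the slow volatility correlations are therefore real in long finite windows, and they come from ageing. The lag dependence in (14) is the same for every $q$, so no multiscaling survives in this limit. The pooled law is a mixture of Gaussians with bounded variances and has no power-law tail.

For $X=30$, equation (11) gives $\lambda\approx7.6$. At $T=10^4$ the leading terms of (15) give $\kappa_{\rm abs}\approx2.4$, against $2.69$ in [3]. This is only a comparison of magnitudes, since the $O(1)$ term has not been estimated and $T$ is only about $10X^2$.

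The last diagnostic is the rescaled range. For a series of length $T$, $R/S$ is the range of the partial sums of the mean-subtracted data, divided by the sample standard deviation. The Hurst exponent $H$ is defined by $R/S$ being of order $T^H$.

**Theorem 4.** *Fix $N\ge5$ and the initial state, and let $W$ be a standard Brownian motion. As $T\to\infty$, the process $x_M(Ts)/\sqrt T$ converges in law to $\sqrt{2/N}\,W(s)$. With $\widetilde W=W-\int_0^1W$, and ranges taken over $0\le s\le1$,*

$$
\frac{(R/S)_r}{\sqrt T}\Rightarrow\frac{\sqrt2}\sigma\operatorname{range}\big(W(s)-sW(1)\big),\qquad
\frac{(R/S)_x}T\Rightarrow\frac{\operatorname{range}\int_0^s\widetilde W}{\big(\int_0^1\widetilde W^2\big)^{1/2}}.
$$

*Thus $H_r=1/2$ and $H_x=1$.*

*Proof.* Lemma 4 is uniform in the initial state. By the Markov property, the covariance between a local observable and its translate by a time $h$ is $\tilde O(h^{-1/2})$, uniformly in the earlier time. Time averages of local observables therefore converge in $L^2$ to their free means. In particular, the averages of $v_iv_{i+1}$, $r$ and $r^2$ tend to $0$, $0$ and $\sigma^2/N$.

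The martingale $\sum_iM_i$ is within $N(X+1)$ of $Nx_M$. It jumps by $v_k-v_i$ when $(i,k)$ rings. Its variance rate is $2N-2\sum_iv_iv_{i+1}$, whose time average tends to $2N$. A martingale with bounded jumps whose predictable variance is asymptotically linear in probability satisfies the invariance principle [16]. This gives the first claim.

The two $R/S$ limits follow by continuous mapping, as in Feller's treatment of independent data [17]. Both limits are almost surely positive and finite. ∎

The values $0.569$ and $0.885$ of [3] are thus not the asymptotic exponents.

A small refinement, in the spirit of [11], makes the volatility memory permanent. At each integer time, with probability $\omega$, let news restart the market. The spins and the positions of the prices relative to their bands are then redrawn from the initial law. Returns count only the price steps made by (1). In the stationary state the age $t\ge1$ has law $w_t=\omega(1-\omega)^{t-1}$, and given the age the large-market return is $Z_t$.

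**Corollary.** *As $\omega\to0$, uniformly for $\omega^{-\gamma}\le h\le1/\omega$, the stationary returns satisfy*

$$
\operatorname{acf}_q(h)=B_q\lambda^2\omega\Big(\log\frac1{\omega h}+O(1)\Big),\qquad
\kappa=12\lambda^2\omega\Big(\log\frac1\omega+O(1)\Big).
$$

*Proof.* Put $d_t=E|Z_t|^q-g_q\sigma^q$ and $\bar d=\sum_tw_td_t$, so that $\bar d=O(\sqrt\omega)$. A restart separates the returns into independent parts. The autocovariance is therefore

$$
(1-\omega)^h\sum_tw_t\big[(d_t-\bar d)\,d_{t+h}+\operatorname{Cov}(|Z_t|^q,|Z_{t+h}|^q)\big].
$$

Ages above $\omega^{-2}$ have exponentially small weight. For the others, the bound on the last sum in (17) shows that the covariance terms contribute $o(\omega)$. The rest follows from (16), from $(1-\omega)^h=1+O(\omega h)$, and from

$$
\sum_tw_t\,(t(t+h))^{-1/2}=\omega\Big(\log\frac1{\omega h}+O(1)\Big).
$$

The kurtosis is obtained as in (15), with the weights $w_t$. ∎

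The local rules (1) thus generate, without any power-law input, the $t^{-1/2}$ relaxation and the logarithmic volatility correlation that are built into the models of [9,10]. At fixed threshold the effect is weak, with an amplitude of order $1/T$ or $\omega$, up to a logarithm. The theorems do not describe the early regime $X\ll t\ll X^2$ for large thresholds. Whether true power-law tails appear there remains open.

**References**

1. T. Lux and M. Marchesi, Nature **397**, 498 (1999).
2. K. Sznajd-Weron and R. Weron, *A simple model of price formation*, cond-mat/0101001.
3. J. R. Sánchez, *Simple Simulational Model for Stocks Markets*, cond-mat/0202270; Int. J. Mod. Phys. C **13** (2002), doi:10.1142/S0129183102003413.
4. J. R. Sánchez, Discrete Dyn. Nat. Soc. **2005**(2), 111 (2005).
5. E. Bayraktar, U. Horst and R. Sircar, Math. Oper. Res. **31**, 789 (2006).
6. T. Jaisson and M. Rosenbaum, Ann. Appl. Probab. **26**, 2860 (2016).
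7. R. N. Bhattacharya, V. K. Gupta and E. Waymire, J. Appl. Probab. **20**, 649 (1983).
8. T. Mikosch and C. Stărică, Rev. Econ. Stat. **86**, 378 (2004).
9. D. Sornette, Y. Malevergne and J.-F. Muzy, cond-mat/0204626.
10. J.-F. Muzy, R. Baïle and E. Bacry, arXiv:1301.4160.
11. A. Andreoli, F. Caravenna, P. Dai Pra and G. Posta, Adv. Appl. Probab. **44**, 1018 (2012).
12. C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).
13. G. R. Shorack and J. A. Wellner, *Empirical Processes with Applications to Statistics* (Wiley, 1986), Appendix B.
14. S. N. Armstrong and O. Zeitouni, *Local asymptotics for controlled martingales*, arXiv:1402.2402.
15. W. Hoeffding and H. Robbins, Duke Math. J. **15**, 773 (1948).
16. S. N. Ethier and T. G. Kurtz, *Markov Processes* (Wiley, 1986), Theorem 7.1.4.
17. W. Feller, Ann. Math. Stat. **22**, 427 (1951).
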